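\documentclass{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Pee}{\mathbf{Pr}}

\title{A Short Proof of the Asymptotically Optimal Bound for Proper Conflict-Free Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vertex colouring of a graph is proper conflict-free if the ends of each edge get distinct colours and each nonempty neighbourhood contains some colour exactly once.
Liu and Reed showed that graphs of maximum degree $\Delta$ admit such colourings with $\Delta+O(\Delta^{2/3}\log\Delta)$ colours, confirming the asymptotic form of a conjecture of Caro, Petru\v{s}evski and \v{S}krekovski.
We give a short proof of their theorem, with error term $O(\log^3\Delta)$.
It consists of one extremal choice, one greedy pass and one application of the Local Lemma, and it needs no concentration inequality.
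\end{abstract}

\section{Introduction}

A colouring of the vertices of a hypergraph is {\it conflict-free} if each edge contains some colour exactly once.
Even, Lotker, Ron and Smorodinsky \cite{elrs} introduced such colourings to model the allocation of frequencies to base stations, and Pach and Tardos \cite{pt} studied them for general hypergraphs.

We consider a version for graphs due to Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'{a} and Sot\'{a}k \cite{flrs}.
Given a colouring of a graph, a {\it witness} for a vertex $v$ is a neighbour of $v$ whose colour differs from the colours of all the other neighbours of $v$.
The colouring is {\it proper} if no edge is monochromatic, and it is {\it proper conflict-free} if, in addition, each non-isolated vertex has a witness.

Properness alone can force $\Delta+1$ colours on a graph of maximum degree $\Delta$.
Caro, Petru\v{s}evski and \v{S}krekovski predicted that asking for witnesses does not make the worst case any worse.

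\begin{conjecture}[\cite{cps}] \label{conj}
If $G$ is connected and has maximum degree $\Delta\geq 3$, then $\Delta+1$ colours suffice for a proper conflict-free colouring of $G$.
\end{conjecture}

Cranston and Liu \cite{cl} observed that a greedy algorithm based on \cite{pt} gives the bound $2\Delta+1$, and they lowered this to $(1.6550826+o(1))\Delta$.
Kamyczura and Przyby\l{}o \cite{kp} obtained $(1+o(1))\Delta$ when the minimum degree grows faster than $\log\Delta$.
(Logarithms are natural unless a base is shown.)
Liu and Reed then removed the condition on the minimum degree.

\begin{theorem}[\cite{lr}] \label{liureed}
For all sufficiently large integers $\Delta$, any graph whose maximum degree is at most $\Delta$ admits a proper conflict-free colouring using no more than $\Delta+100106\Delta^{2/3}\log\Delta$ colours.
\end{theorem}

Their proof runs three random experiments and analyses them with the Local Lemma and the inequalities of Chernoff, Azuma and McDiarmid.
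The simplest earlier proof that we know is due to Chuet, Dai, Ouyang and Pirot \cite{cdop}, who obtained the sharper bound $\Delta+O(\log\Delta)$.
They colour greedily in order of degree, and then recolour by a random nibble that must preserve both properness and the existing witnesses.
The analysis of its rounds uses a reset mechanism, a coupling with a binomial variable, Chernoff bounds, and the Local Lemma with two kinds of bad events.

We give a simpler proof of Theorem \ref{liureed}, in the following form.

\begin{theorem} \label{main}
Let $\Delta\geq 2$ be an integer and let $k=\lceil 20\log\Delta\rceil$.
Any graph whose maximum degree is at most $\Delta$ admits a proper conflict-free colouring using no more than $\Delta+2k^3$ colours.
\end{theorem}

For $\Delta\geq 2$ we have $k\leq 22\log\Delta$ and $\log^2\Delta\leq(3\Delta^{1/3}/e)^2\leq 2\Delta^{2/3}$, so $2k^3\leq 42592\Delta^{2/3}\log\Delta$.
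Hence Theorem \ref{main} implies Theorem \ref{liureed}, and does so for every $\Delta\geq 2$.
Our error term is larger than that of \cite{cdop}; the gain is in the proof, which has no degree classes, no recolouring and no rounds.

The idea is as follows.
The greedy algorithm needs $2\Delta+1$ colours because each neighbour $u$ of the current vertex can exclude two colours: its own and that of its witness.
We give a separate palette to a set $S$ that supplies a witness to every vertex outside $S$.
Then a neighbour in $S$ excludes only the colour of its witness from the main palette, and a neighbour outside $S$ excludes only its own.
So $\Delta+1$ colours suffice outside $S$.
Properness is handled deterministically throughout, and the only random step is an independent colouring of a hypergraph with large edges.

What we contribute is this reduction; its ingredients are known, and we include their short proofs.
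The set $S$ comes from a theorem of Favaron \cite{f}.
Taking the earliest neighbour as a witness is the greedy rule of \cite{pt,cl}.
Lemma \ref{hyper} is, up to constants, a special case of a theorem of Pach and Tardos \cite{pt}; we prove it by combining a variant of their random colouring with the standard Poisson comparison for balls in bins \cite[Section 5.4]{mu}.
Bhyravarapu, Kalyanasundaram and Mathew \cite{bkm} applied the same theorem to a set containing many neighbours of each remaining vertex, in their work on improper colourings that are conflict-free on closed neighbourhoods.
Separate palettes for witnesses also appear in \cite{kp,lr,cdop}.

Section \ref{sec:prelim} states the two standard facts that we use.
Section \ref{sec:main} derives Theorem \ref{main} from Lemma \ref{hyper}, and Section \ref{sec:hyper} proves that lemma.

\section{Preliminary} \label{sec:prelim}

Graphs are finite and simple.
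We write $N(v)$ for the set of vertices adjacent to $v$, and $[n]$ for $\{1,\dots,n\}$.

\begin{theorem}[Lov\'{a}sz Local Lemma \cite{el}] \label{lll}
Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $d$ of the others, where $d\geq 1$.
If $4pd\leq 1$, then with positive probability all of them fail to occur.
\end{theorem}

We also use the following form of Stirling's estimate, valid for every positive integer $n$ (see \cite[Section 5.4]{mu}):
\begin{equation} \label{stirling}
n!\leq e\sqrt{n}\,(n/e)^n.
\end{equation}

\section{Proof of Theorem \ref{main}} \label{sec:main}

Let $\Delta$ and $k$ be as in the theorem, and let $G$ have maximum degree at most $\Delta$.
We begin by choosing the set $S$.

\begin{lemma}[Favaron \cite{f}] \label{favaron}
There is a set $S\subseteq V(G)$ such that each vertex in $S$ has at most $k-1$ neighbours in $S$, and each vertex outside $S$ has at least $k$ neighbours in $S$.
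\end{lemma}

\begin{proof}
Choose $S$ to maximize $(k-\frac12)|S|-|E(G[S])|$.
Deleting a vertex with at least $k$ neighbours in $S$ would increase this quantity, and so would adding a vertex with at most $k-1$ neighbours in $S$.
\end{proof}

The next lemma will provide witnesses for the vertices outside $S$.
Its proof is in Section \ref{sec:hyper}.

\begin{lemma} \label{hyper}
Let $\mathcal{F}$ be a family of subsets of a finite set $S$.
Suppose that $k\leq|F|\leq\Delta$ for each $F\in\mathcal{F}$, and that each element of $S$ lies in at most $\Delta$ members of $\mathcal{F}$.
Then there is a map $\phi:S\to[k^2]$ such that, on each $F\in\mathcal{F}$, some value of $\phi$ occurs exactly once.
\end{lemma}

Take $S$ from Lemma \ref{favaron}.
The family $\{N(v)\cap S: v\notin S\}$ satisfies the hypotheses of Lemma \ref{hyper}.
Let $\phi$ be the resulting map, and put $\phi(x)=0$ for $x\notin S$.

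Now order $V(G)$ arbitrarily.
For each non-isolated $u\in S$, let $w(u)$ be the earliest neighbour of $u$ in $G$; it may or may not lie in $S$.
Going through the vertices $x$ in order, let $g(x)$ be the least positive integer such that
\begin{enumerate}[(a)]
\item $g(x)\neq g(u)$ for each earlier neighbour $u$ of $x$ such that $u$ and $x$ are both in $S$ or both outside $S$, and
\item $g(x)\neq g(w(u))$ for each $u\in N(x)\cap S$ with $w(u)\neq x$.
\end{enumerate}
In (b), the vertex $w(u)$ precedes $x$ because both are neighbours of $u$, so $g(w(u))$ is already defined.
We claim that
$$f(x)=(\phi(x),g(x))$$
is the required colouring.

We first count the colours.
If $x\notin S$, then (a) involves only the neighbours of $x$ outside $S$, and (b) involves only those in $S$.
Each neighbour thus excludes at most one value, and $g(x)\leq\Delta+1$.
If $x\in S$, then both rules involve only the at most $k-1$ neighbours of $x$ in $S$, and $g(x)\leq 2k-1$.
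So the number of colours is at most
$$\Delta+1+k^2(2k-1)\leq\Delta+2k^3.$$

Next, $f$ is proper.
If an edge has exactly one end in $S$, then $\phi$ vanishes at exactly one of its ends.
The ends of any other edge have different values of $g$ by (a).

Finally, we exhibit the witnesses.
If $u\in S$ is not isolated, then $w(u)$ is a witness for $u$ by (b).
If $v\notin S$, then some nonzero value of $\phi$ occurs exactly once on $N(v)\cap S$.
As $\phi$ vanishes on the rest of $N(v)$, the vertex with that value is a witness for $v$.

This completes the derivation of Theorem \ref{main} from Lemma \ref{hyper}. \qed

\section{Proof of Lemma \ref{hyper}} \label{sec:hyper}

Identify the $k^2$ colours with the pairs $(i,j)\in[k]\times[k]$.
Colour the elements of $S$ independently, choosing the colour $c=(i,j)$ with probability
$$p_c=\begin{cases} 2^{-j}/k & \text{if } j<k,\\ 2^{-(k-1)}/k & \text{if } j=k.\end{cases}$$
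These probabilities sum to $1$.
For $F\in\mathcal{F}$, let $A_F$ be the event that no colour occurs exactly once on $F$.

Fix $F$, and put $n=|F|$ and $\lambda_c=np_c$, so that $\sum_c\lambda_c=n$.
By the multinomial formula,
$$\Pee(A_F)=\sum_{(a_c)}n!\prod_c\frac{p_c^{a_c}}{a_c!}=\frac{n!}{n^n}\sum_{(a_c)}\prod_c\frac{\lambda_c^{a_c}}{a_c!},$$
where $(a_c)$ runs over the vectors of nonnegative integers that have sum $n$ and no entry equal to $1$.
Dropping the condition on the sum, and then using (\ref{stirling}) and $1-x\leq e^{-x}$, we get
\begin{align*}
\Pee(A_F)&\leq\frac{n!}{n^n}\prod_c(e^{\lambda_c}-\lambda_c)
=\frac{n!\,e^n}{n^n}\prod_c(1-\lambda_ce^{-\lambda_c})\\
&\leq e\sqrt{n}\,\exp\Big(-\sum_c\lambda_ce^{-\lambda_c}\Big).
\end{align*}

Since $n\geq k$, there is a positive integer $j$ with $2^{j-1}k\leq n<2^jk$.
Here $2^j\leq 2n/k\leq\Delta$, so $j\leq\log_2\Delta<k$.
Each of the $k$ colours $c=(i,j)$ with this $j$ therefore has $\lambda_c=n/(2^jk)\in[\frac12,1)$.
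The function $xe^{-x}$ increases on $[0,1]$, so each of these colours has $\lambda_ce^{-\lambda_c}\geq\frac12e^{-1/2}>0.3$.
As $n\leq\Delta$ and $k\geq 20\log\Delta$, it follows that
$$\Pee(A_F)\leq e\sqrt{\Delta}\,e^{-0.3k}\leq e\Delta^{-11/2}.$$

The event $A_F$ is determined by the colours on $F$, and $F$ meets at most $\Delta^2$ other members of $\mathcal{F}$.
So $A_F$ is mutually independent of all but at most $\Delta^2$ of the other events.
Since
$$4\cdot e\Delta^{-11/2}\cdot\Delta^2\leq 4e\cdot 2^{-7/2}<1,$$
Theorem \ref{lll} gives a colouring in which no $A_F$ occurs, and we take it as $\phi$. \qed

\end{document}
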